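\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\BPS}{\mathcal{BPS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
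\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{situation}[definition]{Situation}
\newtheorem{rmk}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}
\title{Oscillatory integrals on moduli spaces, vanishing cycles and BPS-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Groechenig, Wyss and Ziegler expressed the BPS-invariants of hereditary categories as $p$-adic integrals on coarse moduli spaces. We prove such a formula in the $3$-Calabi--Yau setting, where the BPS-sheaf is a sheaf of vanishing cycles. To a symmetric quiver with an arbitrary potential we attach a sequence of oscillatory integrals on the coarse moduli space. Their generating series is rational, and its value at infinity computes the Frobenius trace on the BPS-sheaf, monodromy included. Up to a Gauss sum, each integral is unchanged when the quiver is enlarged by arrows with a non-degenerate quadratic potential.

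The first statement follows from an extension of Denef's theorem on Igusa zeta functions to singular varieties with a Brauer class. The second follows from convexity in a Bruhat--Tits building, and it identifies the sign in the integrand of Groechenig--Wyss--Ziegler with a Weil index.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\Oc$, uniformiser $\varpi$ and residue field $k$ of cardinality $q$. On a smooth $\Oc$-scheme of relative dimension $d$ every residue disc has volume $q^{-d}$, and this is what turns $p$-adic integrals into point counts. Groechenig, Wyss and Ziegler \cite{GWZ} found a replacement for this fact on singular moduli spaces. Let $Q$ be a symmetric quiver with Euler form $(\cdot,\cdot)$, let $\gamma$ be the dimension vector of a simple representation, and let $M$ be the coarse moduli space, of dimension $d=1-(\gamma,\gamma)$. The locus of simple representations carries a volume form $\omega$ and a Brauer class $\alpha$. In large residue characteristic the result of \cite{GWZ} reads
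\begin{equation}\label{eq:gwz}
\Tr(\Fr,\IC_{M,x})=(-q)^d\int_{B(x)}\theta(\alpha)\,|\omega|,\qquad x\in M(k).
\end{equation}
Here $B(x)\subset M(\Oc)$ is the residue disc of $x$, the class $\alpha$ is viewed as a $\Qb/\Zb$-valued function through the Hasse invariant, and for $t\in\Qb/\Zb$ of order $o$,
\begin{equation}\label{eq:theta}
\theta(t)=(-1)^{(\gamma,\gamma)+(\gamma,\gamma)/o^2}\,e^{2\pi i t}.
\end{equation}

The left-hand side of \eqref{eq:gwz} is the local BPS-invariant of a hereditary category, whose moduli stack is smooth. Donaldson--Thomas theory is mainly concerned with $3$-Calabi--Yau categories. Their moduli stacks are locally critical loci of functions $f$, and the BPS-sheaf is the sheaf of vanishing cycles $\BPS=\varphi_f\IC$ \cite{DM20,To23}. The aim of this article is to extend \eqref{eq:gwz} to that case.

Let $X\to M$ be \'etale and let $f$ be any regular function on $X$. The basic example is $X=M$ and $f=\Tr W$ for a potential $W$. Fix a character $\psi$ of $F$ which is trivial on $\varpi\Oc$ but not on $\Oc$. For $x\in X(k)$ with $f(x)=0$ and $m\geq1$ we put
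\begin{equation}\label{eq:J}
J_m(f,x)=q^{(m+1)d/2}\int_{B(x)}\theta(\alpha)\,\psi(\varpi^{-m}f)\,|\omega|.
\end{equation}
Vanishing cycles carry a monodromy action, so the trace of Frobenius is replaced by a variant $\Tr^\psi$ (Definition \ref{def:trace}). It is the usual trace when the monodromy is unipotent. The theorems below hold over a dense open subset of a suitable ring of definition. For data defined over a number field, this excludes finitely many primes.

\begin{theorem}[\ref{thm:main}]\label{intro:main}
The series $\sum_{m\geq1}J_m(f,x)T^m$ is a rational function of degree at most $0$, and
\[
(-q^{1/2})^{-d}\,\Tr^\psi(\BPS_x)=-\lim_{T\to\infty}\sum_{m\geq1}J_m(f,x)\,T^m.
\]
\end{theorem}

No homogeneity is required of $f$, and its critical locus is arbitrary. For $f=0$ the formula is \eqref{eq:gwz}.

A presentation as a critical locus is not unique. One may change coordinates, and one may add variables on which the function is a non-degenerate quadratic form \cite{KS08,Jo15}. The first operation visibly preserves the integrals \eqref{eq:J}. The second changes the coarse moduli space, its singularities and the sign in \eqref{eq:theta}. Our second result says that these changes cancel for each $m$ separately.

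\begin{theorem}[\ref{thm:stab}]\label{intro:stab}
Enlarge $Q$ either by two opposite arrows $a,b$, with $\kappa=\Tr(ab)$, or by a loop $a$, with $\kappa=c\Tr(a^2)$ for a unit $c$. Let $x'$ be obtained from $x$ by letting the new arrows act by zero. Then for all $m\geq1$
\[
J_m(f+\kappa,x')=w_m(\kappa)\,J_m(f,x).
\]
The factor $w_m(\kappa)$ is the normalised Gauss sum of $\kappa$ if a loop is added and $m$ is even, and it is $1$ otherwise.
\end{theorem}

\subsubsection*{Applications: Calabi--Yau threefolds \& congruences}

Near a polystable sheaf with symmetric Ext-quiver, the moduli stack of semistable sheaves on a projective Calabi--Yau threefold is the critical locus of a function $f$ as above. See \cite{To18} for analytic charts and \cite{BDIKP} for algebraic ones. Theorem \ref{intro:main} therefore computes, chart by chart, the stalks of the BPS-sheaves used to define Gopakumar--Vafa invariants in \cite{To23}. If the Ext-quiver has no simple representation of dimension $\gamma$, we add pairs of arrows until it has one. By Theorem \ref{intro:stab} the numbers $J_m$ do not depend on how this is done.

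The limit in Theorem \ref{intro:main} can also be taken arithmetically. For every prime $\ell$ which is invertible on the base, we have in $\overline{\Qb}_\ell$
\[
\Tr^\psi(\BPS_x)=\lim_{N\to\infty}(-q)^d\int_{B(x)}\theta(\alpha)\,\psi(\varpi^{-N!}f)\,|\omega|
\]
(Corollary \ref{cor:ladic}). In Example \ref{ex:C3} we compute all the integrals for two points on $\Ab^3$ and recover the known BPS-invariant.

\subsubsection*{Methods: Igusa zeta functions \& Bruhat--Tits buildings}

Theorem \ref{intro:main} comes from a statement which has nothing to do with moduli. Let $X$ be a variety of dimension $d$ with a Brauer class $\alpha$ and a volume form $\omega$ on a smooth dense open subset. Assume that $\omega$ has no poles on a resolution, and let $\theta$ be any rational linear combination of characters.

\begin{theorem}[\ref{thm:denef}]\label{intro:denef}
Suppose that $x\mapsto q^d\int_{B(x)}\theta(\alpha)|\omega|$ is the trace function of a complex $\Kc$ on $X_k$, over all finite extensions of $k$. Let $f$ be a non-zero function, $j$ the inclusion of $\{f\neq0\}$, and $\chi$ a character of $k^\times$ with Kummer sheaf $\Lc_\chi$. Then for $f(x)=0$
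\[
\lim_{T\to\infty}\ q^d\int_{B(x)}\theta(\alpha)\,\chi(\ac f)\,T^{v(f)}\,|\omega|
=\Tr\big(\Fr,Rj_*(j^*\Kc\otimes\Lc_\chi(f))_x\big).
\]
\end{theorem}

Thus a measure of this kind which computes the stalks of a complex also computes its nearby cycles along every function. For the proof we write $\alpha$ as a sum of symbols. On a resolution, the integrand is then a Kummer character which depends periodically on the orders of contact with the boundary. The limit $T\to\infty$ retains only the terms in which the orders of contact with $\{f=0\}$ are divisible by the period, and these terms are nearby cycles of explicit Kummer sheaves.

For Theorem \ref{intro:stab} we integrate over the new arrows first. The domain of integration is a union of lattices indexed by a convex subset of the building of an inner form of a general linear group. Convexity reduces the integral to a Gauss integral over a single lattice. Its value differs from that of the split form by exactly the sign by which \eqref{eq:theta} changes.

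\subsubsection*{Relation to previous work}

For smooth $X$ and trivial $\alpha$, Theorem \ref{intro:denef} is due to Denef \cite{De93}. It is the origin of the motivic nearby cycles of Denef--Loeser \cite{DL98}, and our computation on a resolution follows his. In \cite{GWZ} the volume of $B(x)$ is itself obtained as the value at infinity of a generating series, and the authors ask whether this is connected with vanishing cycles. Theorem \ref{intro:main} gives one answer: the two limits, taken one after the other, compute $\varphi_f\IC$. The use of Euler characteristics of convex sets in buildings is taken from \cite{GWZ}. Gauss integrals go back to Weil \cite{We64}, and the sign in Lemma \ref{lem:sign} is the Kottwitz sign \cite{Ko83}. The passage from monodromy to exponential sums was introduced to Donaldson--Thomas theory by Kontsevich--Soibelman \cite{KS11}.

Integral formulae for BPS-invariants were first found by Carocci--Orecchia--Wyss \cite{COW}. Since \cite{GWZ}, the subject has been developed for K3 surfaces \cite{GWZK3}, for $\mathrm{SL}_n$- and $\mathrm{PGL}_n$-Higgs bundles \cite{Ma25}, and motivically \cite{FLW}. Stringy invariants twisted by a gerbe, which correspond to the case $T=1$ of Proposition \ref{prop:zeta}, are studied in \cite{GS26}. We know of no earlier formula of this kind for a general potential.

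We should be clear about what is not proved here. Formula \eqref{eq:gwz} is an input to Theorem \ref{intro:main}. We say nothing at primes of bad reduction. Our results are local on the moduli space: we do not glue the functions $J_m$ over the moduli space of a threefold, and we obtain no new case of $\chi$-independence, for which see \cite{DHKSV,GWZK3}.

\section{Integrals twisted by a Brauer class}

\subsection{Set-up}

Throughout, $R\subset\Cb$ is a finitely generated subring with fraction field $K$. To \emph{shrink} $R$ is to invert a non-zero element. A \emph{local field over $R$} is a non-archimedean local field $F$, of any characteristic, with a homomorphism $R\to\Oc$. We write $\mf=\varpi\Oc$, $v$ for the valuation and $\ac(u)\in k^\times$ for the residue of $\varpi^{-v(u)}u$. The character $\psi$ of $F$ is trivial on $\mf$ and induces a non-trivial character of $k$, also denoted by $\psi$.

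We fix a prime $\ell$ invertible in $R$ and an isomorphism $\overline{\Qb}_\ell\cong\Cb$, and $\Fr$ denotes the geometric Frobenius. For a character $\chi$ of $k^\times$ and an invertible function $u$ on a $k$-variety, $\Lc_\chi(u)$ is the Kummer sheaf with trace $\chi(N_{k'/k}u(z))$ at a $k'$-point $z$.

\begin{situation}\label{sit}
Let $X$ be a separated $R$-scheme of finite type such that $X_K$ is integral of dimension $d$. Let $X^\circ\subset X$ be a non-empty open subscheme, smooth over $R$. We are given:
\begin{enumerate}
\item a generator $\omega$ of $\Omega^d_{X^\circ/R}$ which extends to a regular form on one, hence on every, resolution of $X_K$;
\item a class $\alpha\in\Br(X^\circ)$ killed by an integer $n$, where $R$ contains $1/n$ and $e^{2\pi i/n}$;
\item a function $\theta(t)=\sum_{s\in\Zb/n}\theta_se^{2\pi ist}$ on $\frac1n\Zb/\Zb$ with $\theta_s\in\Qb$;
\item a regular function $f$ on $X$.
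\end{enumerate}
\end{situation}

\begin{definition}
Let $F$ be a local field over $R$ and $x\in X(k)$. We denote by $B(x)$ the set of points of $X(\Oc)\cap X^\circ(F)$ reducing to $x$, and by $\alpha(z)$ the Hasse invariant of $z^*\alpha$. We put
\[
\vol(x)=q^d\int_{B(x)}\theta(\alpha)\,|\omega|,\qquad
Z_x(T,\chi)=q^d\int_{B(x)}\theta(\alpha)\,\chi(\ac f)\,T^{v(f)}\,|\omega|,
\]
the latter when $f$ is non-zero on $X_K$.
\end{definition}

\subsection{Good models}

Assume that $f$ is non-zero on $X_K$. Statements about $\vol$ alone are covered by the case $f=1$.

\begin{construction}\label{con}
By the theorem of Merkurjev--Suslin \cite{MS82}, the restriction of $\alpha$ to $K(X)$ is a sum of symbols $\sum_l(g_l,g_l')$ of degree $n$. After shrinking $X^\circ$ and $R$, the functions $f,g_l,g'_l$ are invertible on $X^\circ$ and this equality holds in $\Br(X^\circ)$. We may assume that $X^\circ$ is dense in every fibre of $X$, so that the integrals are unchanged.

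By Hironaka's theorem, after shrinking $R$ again there is a proper morphism $h\colon Y\to X$, an isomorphism over $X^\circ$, such that $Y$ is smooth over $R$ and $Y\setminus X^\circ=\bigcup_{i\in S}E_i$ is a relative simple normal crossings divisor. We may assume that the divisors of $f,g_l,g_l'$ and $\omega$ on $Y$ are combinations of the $E_i$, and we write $\ord_i$ for the multiplicities. Put
\[
N_i=\ord_if\geq0,\qquad \nu_i=1+\ord_i\omega\geq1.
\]
We invert the non-zero $N_i$ in $R$. For $I\subset S$ let $E_I^\circ$ be the locus of points lying on $E_i$ exactly for $i\in I$. We write $I=I_0\sqcup I_+$ according to whether $N_i=0$ or $N_i>0$.

For $a\in\Zb^S$ put $b_l=\sum_ia_i\ord_ig_l$ and $b'_l=\sum_ia_i\ord_ig'_l$, and define an invertible function on $X^\circ$ by
\[
G_a=\prod_l(-1)^{b_lb_l'}\,g_l^{\,b_l'}\,(g_l')^{-b_l}.
\]
Up to $n$-th powers it depends only on $a$ modulo $n$. Vectors indexed by a subset of $S$ are extended by zero.
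\end{construction}

The formula for the tame symbol \cite[Ch.~XIV, \S3]{Se79} provides a character $\eta$ of $k^\times$ with $\eta^n=1$ and the following property. If $z\in X^\circ(F)$ satisfies $v(g_l(z))=b_l$ and $v(g'_l(z))=b_l'$ for all $l$, then
\begin{equation}\label{eq:tame}
e^{2\pi i\alpha(z)}=\eta(\ac G_a(z)).
\end{equation}
The character $\eta$ is given by $u\mapsto u^{(q-1)/n}$ and an identification of roots of unity. It depends only on $R\to k$, and under an extension $k'/k$ it is replaced by $\eta\circ N_{k'/k}$.

Let $\iota\colon X_k^\circ\to Y_k$ be the inclusion. We consider the underived direct images and their weighted traces
\[
\Gc_{s,a,\chi}=\iota_*\big(\Lc_{\eta^s}(G_a)\otimes\Lc_\chi(f)\big),\qquad
t_{a,\chi}(y)=\sum_s\theta_s\Tr(\Fr,(\Gc_{s,a,\chi})_y).
\]
Near $y\in E_I^\circ(k)$ choose \'etale coordinates, vanishing at $y$, which include equations $y_i$ of the $E_i$ for $i\in I$. Write $f=\tilde f\prod y_i^{N_i}$ and $G_a=\tilde G_a\prod y_i^{\ord_iG_a}$ with units $\tilde f,\tilde G_a$. The monodromy of $\Gc_{s,a,\chi}$ around $E_i$ is the character
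\begin{equation}\label{eq:chii}
\chi_i=\eta^{s\ord_iG_a}\chi^{N_i}.
\end{equation}
If $\chi_i=1$ for all $i\in I$, then $\Gc_{s,a,\chi}$ is lisse near $y$, with trace $\eta^s(\tilde G_a(y))\chi(\tilde f(y))$ at $y$. Otherwise its stalk at $y$ is zero.

\subsection{The zeta function on a good model}

\begin{proposition}\label{prop:zeta}
Let $x\in X(k)$ and $T_i=q^{-\nu_i}T^{N_i}$.
\begin{enumerate}
\item[(a)] With $y$ running through $h^{-1}(x)(k)$ and $I$ defined by $y\in E_I^\circ$, we have
\[
Z_x(T,\chi)=\sum_y(q-1)^{|I|}\sum_{r\in\{1,\dots,n\}^I}t_{r,\chi}(y)\prod_{i\in I}\frac{T_i^{r_i}}{1-T_i^n}.
\]
\item[(b)] If $f(x)=0$, the integral of $\theta(\alpha)\psi(\varpi^{-m}f)|\omega|$ over $\{z\in B(x)\mid v(f(z))<m\}$ vanishes.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $h$ is proper, $B(x)$ is the disjoint union of the discs $B(y)$. Our coordinates identify $B(y)$ with $\mf^d$ up to a set of measure zero. Fix $a\in\Zb_{>0}^I$ and $u\in(k^\times)^I$, and consider the part of $B(y)$ where $v(y_i)=a_i$ and $\ac(y_i)=u_i$ for $i\in I$. Its $|\omega|$-volume is $q^{-d}\prod_iq^{-a_i\nu_i}$, and on it $v(f)=\sum_ia_iN_i$. By \eqref{eq:tame} the function $e^{2\pi is\alpha}\chi(\ac f)$ is constant on it, with value
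\[
\eta^s(\tilde G_a(y))\,\chi(\tilde f(y))\prod_{i\in I}\chi_i(u_i).
\]
Summing over $u$ and $s$, the contribution of $a$ is $(q-1)^{|I|}t_{a,\chi}(y)\prod_iT_i^{a_i}$. As $t_{a,\chi}$ depends only on $a$ modulo $n$, this gives (a).

For (b), every $y$ above $x$ lies on some $E_i$ with $N_i>0$. Since $N_i$ is invertible, the power series $\tilde f/\tilde f(0)$ has an $N_i$-th root with constant term $1$. Multiplying $y_i$ by this root does not change the measure, nor the valuations and angular components of the coordinates. So we may assume that $f$ is a constant times a monomial. Scaling $y_i$ by $\lambda\in1+\mf$ now preserves $\theta(\alpha)|\omega|$ and multiplies $f$ by $\lambda^{N_i}$, which is again uniformly distributed in $1+\mf$. The claim follows because $\int_{1+\mf}\psi(\lambda w)\,d\lambda=0$ for $v(w)<0$.
\end{proof}

For $H\subset S_0$ and $r\in\{1,\dots,n\}^H$ put
\[
c_{H,r}(q)=\prod_{i\in H}\frac{(q-1)\,q^{(n-r_i)\nu_i}}{q^{n\nu_i}-1}.
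\]

\begin{corollary}\label{cor:limit}
The integral $\vol(x)=Z_x(1,1)$ converges absolutely and depends on $F$ only through $R\to k$. The function $Z_x(T,\chi)$ is rational in $T$, and
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}Z_x(T,\chi)=\sum_y(1-q)^{|I_+|}\sum_{r\in\{1,\dots,n\}^{I_0}}c_{I_0,r}(q)\,t_{r,\chi}(y).
\end{equation}
\end{corollary}

\begin{proof}
For $i\in I_+$ the factor $T_i^{r_i}/(1-T_i^n)$ tends to $-1$ if $r_i=n$, and to $0$ otherwise. By periodicity we may replace $r_i=n$ by $r_i=0$.
\end{proof}

\begin{rmk}\label{rmk:finite}
If some $\nu_i$ were non-positive, the same computation would show that $B(y)$ has infinite $|\omega|$-volume for $y\in E^\circ_{\{i\}}(k)$. So the regularity of $\omega$ in Situation \ref{sit} follows from the finiteness of the volumes.
\end{rmk}

\section{Nearby and vanishing cycles}

\subsection{Traces in the presence of monodromy}

Let $\Gamma\supset\mathsf I\supset\mathsf P$ be the absolute Galois group of $k((t))$ with its inertia and wild inertia subgroups. For $c\in k^\times$ let $\Fr_c\in\Gamma/\mathsf P$ be the lift of $\Fr$ which fixes a compatible system of roots of $t/c$ of order prime to $q$. It is well defined up to conjugacy, and it acts on $\Lc_\chi(t)$ by $\chi(c)$.

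\begin{definition}\label{def:trace}
For a virtual $\ell$-adic representation $W$ of $\Gamma$ we write $\Tr(\Fr_c,W)$ for the trace on $W^{\mathsf P}$, and
\[
\Tr^\psi(W)=-\sum_{c\in k^\times}\psi(c)\Tr(\Fr_c,W).
\]
\end{definition}

If $\mathsf I$ acts unipotently, this is the trace of Frobenius. In general, Fourier inversion recovers all the numbers $\Tr(\Fr_c,W)$ from the $\Tr^\psi(W)$ for varying $\psi$.

\begin{lemma}\label{lem:inertia}
We have $\Tr\big(\Fr,R\Gamma(\mathsf I,W\otimes\Lc_\chi(t))\big)=-\sum_{c\in k^\times}\chi(c)\Tr(\Fr_c,W)$.
\end{lemma}

\begin{proof}
Both sides are additive and depend only on $W^{\mathsf P}$, so we may assume that $W$ is tame and irreducible. Then $\mathsf I$ acts through characters which are permuted transitively by Frobenius. If there are several, none of them has order dividing $q-1$, and both sides vanish. Otherwise $W=W_0\otimes\Lc_{\chi'}(t)$ with $W_0$ unramified. Both sides are then $(1-q)\Tr(\Fr,W_0)$ if $\chi\chi'=1$, and zero if not.
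\end{proof}

For $\Kc\in D^b_c(X_k,\overline{\Qb}_\ell)$ let $\Psi_f\Kc$ be the nearby cycles, and let $\varphi_f\Kc$ be the cone of $\Kc|_{f=0}\to\Psi_f\Kc$ shifted by $[-1]$. Their stalks at $k$-points define virtual representations of $\Gamma$. Let $j\colon X^*\to X_k$ be the inclusion of $\{f\neq0\}$.

\subsection{The limit formula}

\begin{definition}
We say that $\Kc$ \emph{represents the volume} if $\vol(x)=\Tr(\Fr,\Kc_x)$ for every finite extension $k'/k$ and every $x\in X(k')$.
\end{definition}

\begin{theorem}\label{thm:denef}
Assume that we are in Situation \ref{sit}, that $f\ne0$, and that $R$ has been shrunk as in Construction \ref{con}. If $\Kc$ represents the volume, then for $x\in X(k)$ with $f(x)=0$
\[
\lim_{T\to\infty}Z_x(T,\chi)=\Tr\big(\Fr,Rj_*(j^*\Kc\otimes\Lc_\chi(f))_x\big)=-\sum_{c\in k^\times}\chi(c)\Tr(\Fr_c,(\Psi_f\Kc)_x).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:denef}}

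The stalk in the middle is $R\Gamma(\mathsf I,(\Psi_f\Kc)_x\otimes\Lc_\chi(t))$, so the second equality is Lemma \ref{lem:inertia}. For the first, let $j'\colon Y^*\to Y_k$ be the inclusion of $h^{-1}(X^*)$. It is the union of the strata $E_H^\circ$ with $H\subset S_0$. For such an $H$ and $r\in\{1,\dots,n\}^H$, let $\Fc_{s,H,r}$ be the restriction of $\Gc_{s,r,1}$ to $E_H^\circ$, extended by zero to $Y^*$.

\begin{lemma}\label{lem:snc}
Let $y\in E_I^\circ(k)$. The trace of Frobenius on $Rj'_*(\Fc_{s,H,r}\otimes\Lc_\chi(f))_y$ is zero if $I_0\neq H$. If $I_0=H$, it is $(1-q)^{|I_+|}\Tr(\Fr,(\Gc_{s,r,\chi})_y)$.
\end{lemma}

\begin{proof}
We use the characters \eqref{eq:chii} for $a=r$. If $H\not\subset I$, then $y$ is not in the closure of the support. If $\chi_i\neq1$ for some $i\in H$, then $\Fc_{s,H,r}=0$ because $N_i=0$, and the stalk of $\Gc_{s,r,\chi}$ at any point of $E_i$ vanishes too. So assume that $H\subset I$ and that $\chi_i=1$ for $i\in H$.

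We work on the smooth variety $\bigcap_{i\in H}E_i$. \'Etale locally at $y$, the restriction of our sheaf to $E_H^\circ$ is $\bigotimes_{i\in I\setminus H}\Lc_{\chi_i}(y_i)$. By the K\"unneth formula, the stalk in question is a tensor product of stalks at the origins of the coordinate lines. The factor for $i\in I_0\setminus H$ is the stalk of an extension by zero, so it vanishes. The factor for $i\in I_+$ is the stalk of the derived direct image of $\Lc_{\chi_i}$, which vanishes unless $\chi_i=1$.

There remains the case where $I_0=H$ and all $\chi_i$ are trivial. Then our sheaf is the restriction of $\Gc_{s,r,\chi}$, which is lisse near $y$. The stalk is therefore $(\Gc_{s,r,\chi})_y\otimes R\Gamma(\mathbb G_{m,\bar k}^{|I_+|},\overline{\Qb}_\ell)$.
\end{proof}

Proposition \ref{prop:zeta}(a) at $T=1$ and the Lefschetz trace formula give, for $z\in X^*(k')$ and $q'=|k'|$,
\[
\Tr(\Fr,\Kc_z)=\vol(z)=\sum_{s,H,r}\theta_s\,c_{H,r}(q')\Tr(\Fr,(Rh_*\Fc_{s,H,r})_z).
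\]
Let $P(q)$ be the product of $\prod_{i\in S_0}(q^{n\nu_i}-1)$ with a common denominator of the $\theta_s$. Then $P_{s,H,r}=\theta_sPc_{H,r}$ is a polynomial with integer coefficients. A class in the Grothendieck group of $\ell$-adic sheaves on $X^*$ is determined by its traces over all finite extensions of $k$ \cite[Th\'eor\`eme 1.1.2]{La87}. With $\mathbb L=[\overline{\Qb}_\ell(-1)]$ we obtain
\[
P(\mathbb L)\,[j^*\Kc]=\sum_{s,H,r}P_{s,H,r}(\mathbb L)\,[Rh_*\Fc_{s,H,r}].
\]
Apply the additive function $\Gc\mapsto\Tr(\Fr,Rj_*(\Gc\otimes\Lc_\chi(f))_x)$, which turns $\mathbb L$ into $q$, and divide by $P(q)\neq0$. By proper base change and the trace formula,
\[
\Tr\big(\Fr,Rj_*(j^*\Kc\otimes\Lc_\chi(f))_x\big)
=\sum_{y\in h^{-1}(x)(k)}\ \sum_{s,H,r}\theta_s\,c_{H,r}(q)\Tr\big(\Fr,Rj'_*(\Fc_{s,H,r}\otimes\Lc_\chi(f))_y\big).
\]
By Lemma \ref{lem:snc} this is the right-hand side of \eqref{eq:limit}. \qed

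\subsection{Oscillatory integrals}

For $x\in X(k)$ with $f(x)=0$ and $m\geq 1$ put
\[
I_m=q^d\int_{B(x)}\theta(\alpha)\,\psi(\varpi^{-m}f)\,|\omega|.
\]

\begin{theorem}\label{thm:osc}
Under the assumptions of Theorem \ref{thm:denef}, the series $\sum_{m\geq1}I_mT^m$ is rational of degree at most $0$, with denominator dividing $(1-T)\prod_{i\in S_+}(1-T_i^n)$, and
\[
-\lim_{T\to\infty}\sum_{m\geq1}I_mT^m=\Tr^\psi((\varphi_f\Kc)_x).
\]
\end{theorem}

\begin{proof}
Let $z_m(c)$ be $q^d$ times the integral of $\theta(\alpha)|\omega|$ over the part of $B(x)$ where $v(f)=m$ and $\ac f=c$. It vanishes for $m=0$. Put $Z_c(T)=\sum_mz_m(c)T^m$, so that $Z_x(T,\chi)=\sum_c\chi(c)Z_c(T)$. By Theorem \ref{thm:denef} and orthogonality of characters, $Z_c$ is rational and
\[
\lim_{T\to\infty}Z_c(T)=-\Tr(\Fr_c,(\Psi_f\Kc)_x).
\]
Proposition \ref{prop:zeta}(b) gives
\[
I_m=\vol(x)-\sum_{m'\leq m}\sum_cz_{m'}(c)+\sum_c\psi(c)z_m(c),
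\]
and therefore
\begin{equation}\label{eq:series}
\sum_{m\geq1}I_mT^m=\frac{\vol(x)\,T-Z_x(T,1)}{1-T}+\sum_c\psi(c)Z_c(T).
\end{equation}
The value of this function at infinity is the negative of
\[
\Tr(\Fr,\Kc_x)+\sum_c\psi(c)\Tr(\Fr_c,(\Psi_f\Kc)_x)=\Tr^\psi(\Kc_x)-\Tr^\psi((\Psi_f\Kc)_x)=\Tr^\psi((\varphi_f\Kc)_x).\qedhere
\]
\end{proof}

\section{Quiver moduli and buildings}

\subsection{Definition and basic properties}

\begin{situation}\label{sit:quiver}
Let $Q$ be a symmetric quiver and $\gamma=(\gamma_i)$ the dimension vector of a simple complex representation, with all $\gamma_i>0$. Put $n=\gcd(\gamma_i)$ and $|\gamma|=\sum\gamma_i$. Let $V$ be the representation space, $G=\prod_i\GL_{\gamma_i}/\mathbb G_m$, and $M=\Spec\Oc(V)^G$. We assume that $R$ is smooth over $\Zb$, contains $e^{2\pi i/n}$, and that $2\cdot|\gamma|!$ is invertible. After shrinking $R$, the formation of $M$ commutes with base change and $\Oc(M)$ is generated by traces of cycles \cite{LP90}. Finally, $X\to M$ is a separated \'etale morphism of finite type with $X_K$ integral, and $f$ is a regular function on $X$.
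\end{situation}

Over the simple locus $M^\circ$ the quotient map is a $G$-torsor $V^\circ\to M^\circ$. Since $Q$ is symmetric, the standard volume form on $V$ is $G$-invariant. Dividing it by an invariant volume form on $G$ gives a volume form $\omega$ on $M^\circ$.

Twisting $\Mat_{|\gamma|}$ by the torsor gives an Azumaya algebra $\Ac$ on $M^\circ$. It is generated by orthogonal idempotents $1_i$ and by elements $\rho(a)\in1_j\Ac1_i$ for the arrows $a\colon i\to j$. Its class $\alpha$ is also that of $1_i\Ac1_i$, so $n\alpha=0$. The function \eqref{eq:theta} is the product of a character with a function of the order. The latter is an integral combination of indicator functions of subgroups, so $\theta$ is of the form required in Situation \ref{sit}. We pull back these data to $X$. As $X\to M$ is \'etale, it identifies residue discs.

For $z\in M^\circ(F)$ write $\Ac_z=\End_D(U)$, where $D$ is a central division algebra of index $o$ and $U$ is a right $D$-vector space. Then $o$ is the order of $\alpha(z)$, and $\dim_D1_iU=\gamma_i/o$. We use the cyclic presentation
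\begin{equation}\label{eq:cyclic}
D=\bigoplus_{j=0}^{o-1}L\Pi^j,\qquad\Pi^o=\varpi,\qquad\Pi u\Pi^{-1}=\tau(u)\quad(u\in L),
\end{equation}
where $L/F$ is unramified of degree $o$ and $\tau$ generates its Galois group. Let $\Lambda_z\subset\Ac_z$ be the $\Oc$-algebra generated by the $1_i$ and the $\rho(a)$.

\begin{lemma}\label{lem:order}
If $z\in M(\Oc)\cap M^\circ(F)$, then $\Lambda_z$ is an order. In particular it preserves an $\Oc_D$-lattice in $U$.
\end{lemma}

\begin{proof}
The algebra $\Lambda_z$ contains a basis of $\Ac_z$, and $\Trd(\Lambda_z)\subset\Oc$. Hence it lies in the lattice spanned by the dual basis for the reduced trace form.
\end{proof}

\subsection{The volume}

We use the following result. The sign is rewritten using $(\gamma,\gamma)=1-d$, and $\IC$ restricts to $\overline{\Qb}_\ell[d]$ on the smooth locus.

\begin{theorem}[{\cite[Corollary 4.4 and Theorem 6.1]{GWZ}}]\label{thm:gwz}
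Consider a hereditary category with symmetric Euler form, whose moduli stack is a disjoint union of linear quotient stacks of finite type with adequate moduli spaces. Let $\mathcal M$ be the $\mathbb G_m$-rigidification of a component, and assume that $\mathcal M\to M$ is generically an isomorphism. Assume also that
\begin{enumerate}
\item[(a)] the canonical bundle of $\mathcal M$ is Zariski-locally trivial;
\item[(b)] every $\Oc$-point of $M$ whose generic point lies in the isomorphism locus lifts to a morphism from a root stack of $\Spec\Oc$ to $\mathcal M$.
\end{enumerate}
Then, after shrinking $R$, the volume of $M(\Oc)$ is finite and \eqref{eq:gwz} holds, for every local field over $R$ of mixed characteristic $(0,p)$ without non-trivial $p$-power roots of unity.
\end{theorem}

\begin{proposition}\label{prop:vol}
After shrinking $R$, the data of Situation \ref{sit:quiver} are an instance of Situation \ref{sit}, and $\IC_{X_k}[-d]$ represents the volume for every finite field $k$ over $R$.
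\end{proposition}

\begin{proof}
It suffices to treat $X=M$. We apply Theorem \ref{thm:gwz} to $\mathcal M=[V/G]$, whose canonical bundle is trivial. This stack classifies Azumaya algebras with idempotents $1_i$ of rank $\gamma_i$ and elements $\rho(a)$.

To check (b), let $U_0$ be a lattice as in Lemma \ref{lem:order} and put $\Oc'=\Oc[\lambda]/(\lambda^o-\varpi)$. The $\Oc'$-subalgebra $\Oc_D'\subset D\otimes_{\Oc}\Oc'$ generated by $\Oc_L$ and $\Pi/\lambda$ is an Azumaya algebra, since $(\Pi/\lambda)^o=1$. It is $\mu_o$-stable and contains $\Oc_D$. Hence $\End_{\Oc_D'}(U_0\otimes_{\Oc_D}\Oc_D')$ is a $\mu_o$-equivariant Azumaya algebra containing $\Lambda_z$. This is the required morphism $[\Spec\Oc'/\mu_o]\to\mathcal M$.

Since $R$ is smooth over $\Zb[1/2]$, every $R\to k$ lifts to the Witt vectors of $k$, whose fraction field is allowed in Theorem \ref{thm:gwz}. By Remark \ref{rmk:finite} the form $\omega$ is regular on a resolution. By Corollary \ref{cor:limit}, formula \eqref{eq:gwz} then holds for every local field over $R$.
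\end{proof}

\subsection{Norms}\label{sec:norms}

The building $\mathcal B$ of $\Ac_z^\times/F^\times$ is the space of additive $D$-norms $\nu\colon U\to\mathbb R\cup\{\infty\}$ modulo constants \cite{BT84}. It is a locally finite simplicial complex, any two norms are split by a common basis, and its non-empty convex subsets are contractible. For $u\in\Ac_z$ let $\nu(u)=\inf_{w\neq0}(\nu(uw)-\nu(w))$. If $(w_a)$ is a basis splitting $\nu$, then
\begin{equation}\label{eq:opnorm}
\nu(u)=\min_{a,b}\big(v(u_{ab})+\nu(w_a)-\nu(w_b)\big).
\end{equation}
So $\nu\mapsto\nu(u)$ is continuous and concave along geodesics. The order $\mathfrak A_\sigma=\{u\mid\nu(u)\geq0\}$ and its radical $\mathfrak P_\sigma=\{u\mid\nu(u)>0\}$ depend only on the open simplex $\sigma$ containing $\nu$. We have $\varpi\mathfrak A_\sigma\subset\mathfrak P_\sigma$. Since $\Trd(\Pi^j\Oc_D)=\mf^{\lceil j/o\rceil}$, formula \eqref{eq:opnorm} also gives
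\begin{equation}\label{eq:dual}
\mathfrak A_\sigma=\{u\in\Ac_z\mid\Trd(u\mathfrak P_\sigma)\subset\mf\}.
\end{equation}

For $z\in M(\Oc)\cap M^\circ(F)$ let $C_z\subset\mathcal B$ be the union of the $\sigma$ with $\Lambda_z\subset\mathfrak A_\sigma$. It is a closed convex subcomplex, and it is non-empty by Lemma \ref{lem:order}. It is bounded, hence finite, because $\Lambda_z$ is open in $\Ac_z$.

\section{Adding a quadratic form}

\subsection{Gauss integrals}

In this section the residue characteristic is odd. Let $(E,\kappa)$ be a non-degenerate quadratic space of dimension $e$ over $F$, with polar form $\beta$. We use the Haar measure for which the volumes of a lattice and of its $\Oc$-dual are inverse to each other. This is the measure of any volume form with respect to which the discriminant of $\beta$ is a unit. For a lattice $\mathsf L$ put $\mathsf L^*=\{u\mid\beta(u,\mathsf L)\subset\mf\}$. The following lemma is classical \cite{We64}.

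\begin{lemma}\label{lem:gauss}
For $m\in\Zb$ the number
\[
w_m(\kappa)=q^{(m+1)e/2}\int_{\mathsf L}\psi(\varpi^{-m}\kappa(u))\,du
\]
is the same for all lattices with $\varpi^m\mathsf L^*\subset\mathsf L$. It is multiplicative in orthogonal sums and satisfies $w_m(\varpi\kappa)=w_{m-1}(\kappa)$. If $\kappa$ is unimodular on $\Oc^e$, then $w_m(\kappa)=1$ for odd $m$, and $w_m(\kappa)=q^{-e/2}\sum_{u\in k^e}\psi(\kappa(u))$ for even $m$.
\end{lemma}

\begin{proof}
Let $\mathsf L\subset\mathsf L'$ be two such lattices. The integrand is $1$ on $\varpi^m\mathsf L^*$, so on a coset $u+\varpi^m\mathsf L^*$ it is a constant times the character $\psi(\varpi^{-m}\beta(u,\cdot))$. This character is trivial only for $u\in\mathsf L$. Hence $\mathsf L'\setminus\mathsf L$ contributes nothing. Multiplicativity is clear, and replacing $\kappa$ by $\varpi\kappa$ multiplies the measure by $q^{-e/2}$. For the last assertion take $\mathsf L=\varpi^{\lceil m/2\rceil}\Oc^e$.
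\end{proof}

\begin{lemma}\label{lem:sign}
Let $A$ be a central simple $F$-algebra of degree $g$ and index $o$, let $c\in\Oc^\times$, and put $\kappa_A(u)=c\Trd(u^2)$. Then $w_m(\kappa_A)=(-1)^{g+g/o}\,w_m(\kappa_{\Mat_g(F)})$.
\end{lemma}

\begin{proof}
Write $A=\Mat_{g/o}(D)$ and $\Mat_g(F)=\Mat_{g/o}(\Mat_o(F))$. In both cases the off-diagonal entries form a hyperbolic space, and these spaces have the same dimension. So it suffices to treat $A=D$, where the asserted sign is $(-1)^{o+1}$.

The algebra $\Mat_o(F)$ has the presentation \eqref{eq:cyclic} with $\Pi^o=1$. In both algebras $L\Pi^j$ pairs only with $L\Pi^{-j}$. The summands with $2j\not\equiv0\pmod o$ form a hyperbolic space, and the summand $L$ carries the same form in both. This settles the case of odd $o$.

For even $o$ put $\bar u=\tau^{o/2}(u)$ and $\kappa_0(u)=c\Tr_{L/F}(u\bar u)$. The remaining summand $L\Pi^{o/2}$ carries $\varpi\kappa_0$ for $D$ and $\kappa_0$ for $\Mat_o(F)$. The form $\kappa_0$ is unimodular on $\Oc_L$. On the residue field, $u\mapsto u\bar u$ takes every non-zero value in $\mathbb F_{q^{o/2}}$ exactly $q^{o/2}+1$ times, so the Gauss sum of $\kappa_0$ is $-q^{o/2}$. By Lemma \ref{lem:gauss} we get $w_m(\kappa_0)=(-1)^{m+1}=-w_m(\varpi\kappa_0)$.
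\end{proof}

\subsection{Invariance of the integrals}

Assume that we are in Situation \ref{sit:quiver}. Let $Q'$ be obtained from $Q$ in one of two ways:
\begin{enumerate}
\item[(i)] by adding arrows $a\colon i\to j$ and $b\colon j\to i$, with $\kappa=\Tr(ab)$;
\item[(ii)] by adding a loop $a$ at $i$, with $\kappa=c\Tr(a^2)$ and $c\in R^\times$.
\end{enumerate}
Objects attached to $Q'$ carry a prime. Thus $V'=V\oplus E$, and $\kappa$ is a unimodular quadratic form on $E$. Put $e=\dim E=d'-d$ and $X'=X\times_MM'$. For $x\in X(k)$ let $x'\in X'(k)$ be its image under the zero section. We shrink $R$ so that Proposition \ref{prop:vol} and Corollary \ref{cor:limit} apply to $M$ and $M'$. All integrals below then converge absolutely.

\begin{theorem}\label{thm:stab}
For every local field over $R$, every $x\in X(k)$ with $f(x)=0$ and every $m\geq1$,
\[
J_m(f+\kappa,x')=w_m(\kappa)\,J_m(f,x).
\]
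In case (i) we have $w_m(\kappa)=1$.
\end{theorem}

\begin{rmk}
The integrals are also preserved by $G$-equivariant isomorphisms of the spaces $V\times_MX$ which respect $f$. Such an isomorphism preserves $d$ and the torsor over the simple locus, hence $\theta(\alpha)$, and it multiplies $\omega$ by an invertible function on $X$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:stab}}

The dense open subset $(V^\circ\times E)/G$ of $M'^\circ$ is a vector bundle over $M^\circ$. Its fibre at $z\in M^\circ(F)$ is a twisted form $(E_z,\kappa_z)$ of $(E,\kappa)$, namely $1_j\Ac_z1_i\oplus1_i\Ac_z1_j$ in case (i) and $1_i\Ac_z1_i$ in case (ii). On this bundle $\Ac'$ is the pullback of $\Ac$, and $\omega'$ is the product of $\omega$ with the volume form on $E_z$ descended from $E$. The discriminant of $\kappa_z$ with respect to this form is a unit, as can be checked over an algebraic closure.

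For $z\in B(x)$ put $\Omega_z=\{u\in E_z\mid(z,u)\in B(x')\}$. For a simplex $\sigma$ of $C_z$ let $\mathsf L_\sigma\subset E_z$ be the lattice of elements whose components lie in $\mathfrak P_\sigma$.

\begin{lemma}\label{lem:union}
We have $\Omega_z=\bigcup_{\sigma\subset C_z}\mathsf L_\sigma$.
\end{lemma}

\begin{proof}
The point $(z,u)$ lies in $B(x')$ if and only if every cycle containing a new arrow has reduced trace in $\mf$. If $u\in\mathsf L_\sigma$, such a cycle lies in $\mathfrak P_\sigma$, so the condition holds.

Conversely, let $u\in\Omega_z$. By Lemma \ref{lem:order} for $Q'$, the algebra $\Lambda'$ generated by $\Lambda_z$ and the components of $u$ is an order. Let $\mathfrak a\subset\Lambda'$ be the two-sided ideal generated by these components. Then $\Trd(\mathfrak a)\subset\mf$. Since $|\gamma|!$ is invertible, Newton's identities and the Cayley--Hamilton theorem show that every element of $\mathfrak a$ is nilpotent in the finite ring $\Lambda'/\varpi\Lambda'$. Hence $\mathfrak a^N\subset\varpi\Lambda'$ for some $N\geq 1$.

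Let $\nu_0$ be the norm of a $\Lambda'$-stable $\Oc_D$-lattice, and define a $D$-norm by
\[
\nu(w)=\min_{0\leq t<N}\ \min_{b\in\mathfrak a^t}\big(\nu_0(bw)-t/N\big),\qquad\mathfrak a^0=\Lambda'.
\]
Then $\nu(b)\geq0$ for $b\in\Lambda'$, and $\nu(b)\geq1/N$ for $b\in\mathfrak a$. For the second inequality the term $t=N-1$ is handled by $\mathfrak a^N\subset\varpi\Lambda'$. So $\nu$ lies in a simplex $\sigma$ of $C_z$ with $u\in\mathsf L_\sigma$.
\end{proof}

\begin{lemma}\label{lem:euler}
With the sums running over all chains $\sigma_0<\dots<\sigma_t$ of simplices of $C_z$ under the face relation,
\[
\mathbf 1_{\Omega_z}=\sum(-1)^t\,\mathbf 1_{\mathsf L_{\sigma_0}}\qquad\text{and}\qquad\sum(-1)^t=1.
\]
\end{lemma}

\begin{proof}
Fix $u\in E_z$, and let $C_z(u)$ be the union of the open simplices $\sigma\subset C_z$ with $u\in\mathsf L_\sigma$. By Subsection \ref{sec:norms} it is convex and open in $C_z$. In particular, a chain lies in $C_z(u)$ if and only if $\sigma_0$ does. These chains form a full subcomplex of the barycentric subdivision of $C_z$. The set $C_z(u)$ is the union of the open stars of its vertices, and so retracts onto it. Hence the first sum, evaluated at $u$, is the Euler characteristic of the homotopy type of $C_z(u)$. This is $1$ if $C_z(u)$ is non-empty and $0$ otherwise. Lemma \ref{lem:union} gives the first formula, and $u=0$ gives the second.
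\end{proof}

The idempotents $1_i$ lie in $\mathfrak A_\sigma$ for $\sigma\subset C_z$. So by \eqref{eq:dual}, the lattice $\mathsf L_\sigma^*$ consists of the elements of $E_z$ with components in $\mathfrak A_\sigma$. Thus $\varpi^m\mathsf L_\sigma^*\subset\mathsf L_\sigma$ for $m\geq1$, and Lemmas \ref{lem:gauss} and \ref{lem:euler} yield
\[
q^{(m+1)e/2}\int_{\Omega_z}\psi(\varpi^{-m}\kappa_z(u))\,du=w_m(\kappa_z).
\]
By Fubini's theorem,
\[
J_m(f+\kappa,x')=q^{(m+1)d/2}\int_{B(x)}\theta'(\alpha(z))\,w_m(\kappa_z)\,\psi(\varpi^{-m}f(z))\,|\omega|.
\]
It remains to show that $\theta'(\alpha(z))w_m(\kappa_z)=\theta(\alpha(z))w_m(\kappa)$.

In case (i) both forms are hyperbolic, so $w_m(\kappa_z)=w_m(\kappa)=1$. The Euler form $(\gamma,\gamma)$ changes by $2\gamma_i\gamma_j$, which is a multiple of $2o^2$, so $\theta'=\theta$.

In case (ii) the Euler form changes by $\gamma_i^2$. By \eqref{eq:theta} the ratio $\theta'/\theta$ at $\alpha(z)$ is $(-1)^{\gamma_i+\gamma_i/o}$. By Lemma \ref{lem:sign} this sign is also the ratio $w_m(\kappa_z)/w_m(\kappa)$. \qed

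\section{Applications to BPS-invariants}

\subsection{Integrals and the BPS-sheaf}

Assume that we are in Situation \ref{sit:quiver}. For a finite field $k$ over $R$ we put $\BPS=\varphi_f\IC_{X_k}$. For $X=M$ and $f=\Tr W$ this is, up to a half Tate twist, the $\ell$-adic version of the BPS-sheaf of $(Q,W)$ defined in \cite{DM20}.

\begin{theorem}\label{thm:main}
After shrinking $R$, the following holds for every local field $F$ over $R$. The monodromy of $\BPS$ is tame. For every $x\in X(k)$ with $f(x)=0$, the series $\sum_{m\geq1}J_m(f,x)T^m$ is rational of degree at most $0$, and
\[
(-q^{1/2})^{-d}\,\Tr^\psi(\BPS_x)=-\lim_{T\to\infty}\sum_{m\geq1}J_m(f,x)\,T^m.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:vol} the complex $\Kc=\IC_{X_k}[-d]$ represents the volume. If $f=0$, then $\varphi_f\Kc=\Kc$ and $I_m=\vol(x)$ for all $m$, so the limit formula of Theorem \ref{thm:osc} holds trivially. If $f\neq0$, we shrink $R$ as in Construction \ref{con} and apply that theorem. In both cases
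\[
-\lim_{T\to\infty}\sum_{m\geq1}I_mT^m=(-1)^d\Tr^\psi(\BPS_x).
\]
We have $J_m=q^{-d/2}q^{md/2}I_m$, and rescaling $T$ does not change the value at infinity. This proves the formula.

For tameness we may assume $f\neq0$. By the decomposition theorem, $\IC_{X_{\bar k}}$ is a direct summand of $Rh_*\overline{\Qb}_\ell[d]$, and nearby cycles commute with $Rh_*$. On $Y_k$ the function $f$ defines a normal crossings divisor with multiplicities prime to the characteristic. Its nearby cycles are therefore tame \cite{RZ82}.
\end{proof}

Since the monodromy is tame, no part of $\BPS_x$ is discarded in Definition \ref{def:trace}. Letting $\psi$ vary, the integrals determine all the traces $\Tr(\Fr_c,\BPS_x)$. Formulae \eqref{eq:limit} and \eqref{eq:series} express them as finite sums on a resolution of the coarse moduli space.

\begin{corollary}\label{cor:ladic}
In the situation of Theorem \ref{thm:main}, the numbers $(-1)^dI_{N!}$ converge in $\overline{\Qb}_\ell$ to $\Tr^\psi(\BPS_x)$ as $N\to\infty$.
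\end{corollary}

\begin{proof}
Expand $\sum_{m\geq1}I_mT^m$ in partial fractions. Its polynomial part is a constant, namely its value at infinity. Hence $I_m=\sum_\lambda P_\lambda(m)\lambda^m$ for all $m\geq1$, with polynomials $P_\lambda$. As the series vanishes at $T=0$, the constant is $-\sum_\lambda P_\lambda(0)$. By Theorem \ref{thm:osc} each $\lambda$ is a root of a power of $q$, hence an $\ell$-adic unit. So $\lambda^{N!}\to1$ and $P_\lambda(N!)\to P_\lambda(0)$.
\end{proof}

\subsection{Two points on affine three-space}

\begin{example}\label{ex:C3}
Let $Q$ have one vertex and three loops $a,b,c$, let $\gamma=2$, and let $f=\Tr(a[b,c])$. The critical locus is the stack of sheaves of length two on $\Ab^3$. Here $d=9$ and $M=\Ab^3\times M_0$. The factor $M_0$ is a double cover of the space $\Sym_3$ of Gram matrices $\mathsf S$ of the traceless parts of $a,b,c$, given by $f^2=\text{unit}\cdot\det\mathsf S$. Its volume form is $d\mathsf S/f$, up to a unit. The function $\theta(\alpha)$ is the sign $\varepsilon(\mathsf S)$ which is $1$ if $\mathsf S$ is isotropic and $-1$ otherwise.

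Put $C=(1-q^{-1})(1-q^{-3})$. The zeta function of ternary quadratic forms twisted by $\varepsilon$ is known (see \cite{IS95}):
\[
\int_{\Sym_3(\Oc)}\varepsilon(\mathsf S)\,u^{v(\det\mathsf S)}\,d\mathsf S=\frac{C}{(1-q^{-2}u)(1-q^{-2}u^2)}.
\]
To obtain $Z_0(T,1)$ we take the part which is odd in $u$, multiply by $u^3$ and substitute $u^2=qT$. This gives
\[
Z_0(T,1)=\frac{CT^2}{(1-q^{-1}T)(1-q^{-3}T)},\qquad\vol(0)=1.
\]
The action of $\GL_3(\Oc)$ shows that $Z_c(T)$ is independent of $c$. So \eqref{eq:series} becomes $\sum_mI_mT^m=T/(1-q^{-3}T)$, that is,
\[
J_m(f,0)=q^{3(m-1)/2},\qquad-\lim_{T\to\infty}\sum_{m\geq1}J_m(f,0)\,T^m=q^{-3/2}.
\]
These are exactly the values for $\gamma=1$, where the moduli space is $\Ab^3$ and the potential vanishes. This agrees with the fact that the BPS-invariants of $\Ab^3$ do not depend on the number of points \cite{BBS13}. In this example the agreement holds for every $m$, before passing to the limit.
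\end{example}

\begin{thebibliography}{BDIKP25}

\bibitem[BBS13]{BBS13} K.~Behrend, J.~Bryan and B.~Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. \textbf{192} (2013).

\bibitem[BDIKP25]{BDIKP} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo and T.~P\u{a}durariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.

\bibitem[BT84]{BT84} F.~Bruhat and J.~Tits, \emph{Sch\'emas en groupes et immeubles des groupes classiques sur un corps local}, Bull. Soc. Math. France \textbf{112} (1984).

\bibitem[COW24]{COW} F.~Carocci, G.~Orecchia and D.~Wyss, \emph{BPS invariants from $p$-adic integrals}, Compos. Math. \textbf{160} (2024).

\bibitem[Den93]{De93} J.~Denef, \emph{Degree of local zeta functions and monodromy}, Compos. Math. \textbf{89} (1993).

\bibitem[DHKSV26]{DHKSV} B.~Davison, L.~Hennecart, T.~Kinjo, O.~Schiffmann and E.~Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.

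\bibitem[DL98]{DL98} J.~Denef and F.~Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. \textbf{7} (1998).

\bibitem[DM20]{DM20} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020).

\bibitem[FLW]{FLW} A.~Forey, F.~Loeser and D.~Wyss, \emph{An orbifold formula for algebraic stacks}, preprint.

\bibitem[GS26]{GS26} M.~Groechenig and E.~Sundbo, \emph{Gerbe-corrected stringy E-functions}, arXiv:2611.33418.

\bibitem[GWZ24]{GWZ} M.~Groechenig, D.~Wyss and P.~Ziegler, \emph{Twisted points of quotient stacks, integration and BPS-invariants}, arXiv:2409.17358.

\bibitem[GWZ]{GWZK3} M.~Groechenig, D.~Wyss and P.~Ziegler, \emph{$\chi$-independence for K3-surfaces via $p$-adic integration}, preprint.

\bibitem[IS95]{IS95} T.~Ibukiyama and H.~Saito, \emph{On zeta functions associated to symmetric matrices, I}, Amer. J. Math. \textbf{117} (1995).

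\bibitem[Joy15]{Jo15} D.~Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. \textbf{101} (2015).

\bibitem[Kot83]{Ko83} R.~Kottwitz, \emph{Sign changes in harmonic analysis on reductive groups}, Trans. Amer. Math. Soc. \textbf{278} (1983).

\bibitem[KS08]{KS08} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[KS11]{KS11} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011).

\bibitem[Lau87]{La87} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987).

\bibitem[LP90]{LP90} L.~Le Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990).

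\bibitem[Man25]{Ma25} E.~Maneval, \emph{Non-archimedean topological mirror symmetry for $SL_n$ and $PGL_n$ Higgs bundles}, arXiv:2507.02588.

\bibitem[MS82]{MS82} A.~Merkurjev and A.~Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982).

\bibitem[RZ82]{RZ82} M.~Rapoport and T.~Zink, \emph{\"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik}, Invent. Math. \textbf{68} (1982).

\bibitem[Ser79]{Se79} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Tod18]{To18} Y.~Toda, \emph{Moduli stacks of semistable sheaves and representations of Ext-quivers}, Geom. Topol. \textbf{22} (2018).

\bibitem[Tod23]{To23} Y.~Toda, \emph{Gopakumar--Vafa invariants and wall-crossing}, J. Differential Geom. \textbf{123} (2023).

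\bibitem[Wei64]{We64} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964).

\end{thebibliography}
\end{document}
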